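\documentclass[12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F_\ell}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\pD}{{}^{p}\!D}

\begin{document}

\title[A short proof of the Massey--Sawin bound]{A short proof of the Massey--Sawin bound for the stalks of perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin, extending a theorem of Massey to characteristic $p$, bounded the stalk cohomology of a perverse sheaf by the polar multiplicities of its characteristic cycle. We give a short proof that needs no induction. To treat degree $-i$, we move a general linear subspace of codimension $i$ until it passes through the given point, and take nearby cycles once. The polar multiplicity arises from the difference between the classes of the two subspaces on the blow-up of the point.
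\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold, Massey showed that the characteristic cycle of a perverse sheaf controls each Betti number of each stalk \cite[Corollary 5.5]{Massey}. Sawin proved the same over any perfect field \cite[Theorem 1.4]{Sawin}, using the singular support of Beilinson \cite{Beilinson} and the characteristic cycle of Saito \cite{Saito}. From this he deduced a conjecture of Shende and Tsimerman on theta loci in hyperelliptic Jacobians. Here we give a simpler proof of Sawin's bound. We first recall the invariants that appear in it.

\begin{definition}
Let $X$ be a smooth variety of dimension $n$. A \emph{conical cycle} is an $n$-dimensional cycle $C$ on $T^*X$ whose components are stable under scaling. We write $\pi\colon\PP(T^*X)\to X$ for the bundle of lines in $T^*X$, and $\PP(C)$ for the $(n-1)$-cycle on it induced by $C$. The zero section contributes nothing to $\PP(C)$.
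\end{definition}

\begin{definition}[{\cite[Definition 1.3]{Sawin}}]\label{polar}
Let $C$ be a conical cycle and $x$ a closed point of $X$. For $0\le i<n$, choose near $x$ a subbundle $V\subseteq T^*X$ of rank $i+1$ whose fiber $V_x$ is general. The \emph{$i$th polar multiplicity} $\gamma^i_C(x)$ is the multiplicity at $x$ of the $i$-dimensional \emph{polar cycle} $\pi_*(\PP(C)\cdot\PP(V))$. We let $\gamma^n_C(x)$ be the coefficient of the zero section in $C$.
\end{definition}

Stalks and general choices are understood over an algebraic closure of the ground field. Lemma \ref{blowup} will show in passing that $\gamma^i_C(x)$ does not depend on $V$.

\begin{theorem}[Sawin]\label{main}
Let $k$ be a perfect field, $\ell$ a prime invertible in $k$, and $X$ a smooth $k$-variety of dimension $n$. For every perverse sheaf $K$ of $\FF$-modules on $X$, every closed point $x$, and every $0\le i\le n$,
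\[ \dim_{\FF}\HH^{-i}(K)_x\le\gamma^i_{CC(K)}(x). \]
\end{theorem}

In all other degrees the stalks vanish by perversity.

The case $i=0$ follows at once from the positivity of characteristic cycles, because $\gamma^0$ is the coefficient of the cotangent space at $x$. For $i>0$, we put $K$ on a projective space and degenerate a general linear subspace $M$ of codimension $i$ to a subspace $L$ through $x$. The nearby cycles of $K[-i]$ form a perverse sheaf $\Psi$ on $L$, and we show that
\[ \dim\HH^{-i}(K)_x\ \le\ \dim\HH^0(\Psi)_x\ \le\ \gamma^0_{CC(\Psi)}(x)\ =\ \gamma^i_{CC(K)}(x). \]
The first inequality holds because the vanishing cycles are concentrated at $x$, and the second is the case $i=0$. For the equality, we apply the index formula to both sides of $\chi(L,\Psi)=\chi(M,K[-i])$. On the blow-up of $x$, the classes of $L$ and $M$ differ by $(-e)^i$, where $e$ is the exceptional class. This difference produces exactly the polar multiplicity.

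\subsection{Comparison with earlier work}

The proof in \cite{Sawin}, like Massey's, cuts by one hypersurface at a time. It therefore has to follow every polar multiplicity through a hypersurface section \cite[Lemma 4.5]{Sawin}. That step needs a second definition of these numbers, a deformation argument, and a comparison of the two definitions \cite[\S3]{Sawin}. Passing directly to codimension $i$ removes all of this. We also have no pencil with a base locus to analyze \cite[Lemma 4.3]{Sawin}, and no total dimensions of vanishing cycles to compute \cite[Lemma 4.4]{Sawin}. We rely on the same foundational theorems of Beilinson, Saito and Gabber, and use no result proved in \cite{Massey} or \cite{Sawin}.

Three ideas are taken from those papers. Injecting a stalk into nearby cycles is the strategy of both. Using quadrics to gain transversality in characteristic $p$ is Sawin's idea, and so is using the index formula to find the one unknown coefficient in the characteristic cycle of the nearby cycles \cite[Lemma 4.2]{Sawin}.

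Lemma \ref{blowup} is a version for conical cycles of L\^e and Teissier's description of polar multiplicities on a blow-up \cite{LT}. Lemma \ref{plucker} is in the spirit of the generalized Pl\"ucker formulas of Teissier and Ernstr\"om, for which see \cite{GT}. The first assertion of Lemma \ref{bertini} is standard; see \cite[\S1.3]{SaitoDirect}. Degeneration from a general section to a special one is used to bound global Betti numbers in \cite{WZ,PZZ}.

\section{Terminology}

Neither side of Theorem \ref{main} changes when we pass to $\overline k$, so from now on $k$ is algebraically closed. A \emph{complex} on $X$ is an object of $D^b_c(X,\FF)$. For a complex $K$ on a smooth variety $X$, we write $SS(K)$ for its singular support and $CC(K)$ for its characteristic cycle, with the signs of \cite[Definition 5.10]{Saito}. We write $m_x(K)$ for the coefficient of $T^*_xX$ in $CC(K)$, and $T^*_XX$ for the zero section.

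We use the following properties of the characteristic cycle.

\begin{enumerate}
\item[(C1)] $CC$ is local on $X$ and additive in distinguished triangles. If $\iota\colon X\to X'$ is a closed immersion of smooth varieties, then $CC(\iota_*K)$ is the inverse image of $CC(K)$ under $T^*X'|_X\to T^*X$. The skyscraper sheaf $\FF$ at $x$ has cycle $[T_x^*X]$ \cite[Lemmas 5.11 and 5.13]{Saito}.

\item[(C2)] If $K$ is perverse, then $CC(K)$ is effective, with support $SS(K)$ \cite[Proposition 5.14]{Saito}.

\item[(C3)] Let $L\subseteq X$ be a smooth locally closed subvariety of codimension $i$. Suppose that $SS(K)|_L$ has dimension at most $\dim L$ and contains no nonzero covector conormal to $L$. Then $CC(K|_L[-i])$ is the direct image of the intersection cycle $CC(K)\cdot[T^*X|_L]$ under $T^*X|_L\to T^*L$ \cite[Theorem 7.6]{Saito}.

\item[(C4)] If $X$ is projective, then $\chi(X,K)=(CC(K),T^*_XX)_{T^*X}$ \cite[Theorem 7.13]{Saito}.
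\end{enumerate}

Let $q\colon W\to T$ be a smooth morphism to a smooth curve, and let $W_0$ be the fiber over a closed point $0$. A complex $G$ on $W$ gives a distinguished triangle
\[ G|_{W_0}\to R\Psi_qG\to R\Phi_qG\to \]
of complexes on $W_0$. We need three more standard facts.

\begin{enumerate}
\item[(P1)] Extension by zero along an affine open immersion is perverse $t$-exact. Restriction to the zero locus of a function, followed by the shift $[-1]$, preserves $\pD^{\ge0}$ \cite[Corollaire 4.1.10]{BBD}.

\item[(P2)] The functors $R\Psi_q[-1]$, on complexes on $W-W_0$, and $R\Phi_q[-1]$, on complexes on $W$, are perverse $t$-exact \cite[Corollaires 4.5 and 4.6]{Illusie}.

\item[(P3)] Let $p\colon W\to X$ be a morphism and $w\in W_0$. Suppose that no nonzero covector in $SS(K)_{p(w)}$ pulls back to zero in $T^*_wW_0$. Then $R\Phi_q(p^*K)$ vanishes near $w$. Indeed, the pair $(p,q)$ is $SS(K)$-transversal at $w$, hence near $w$, so $q$ is locally acyclic there relative to $p^*K$ by the definition of $SS(K)$ \cite[1.2 and 1.3]{Beilinson}.
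\end{enumerate}

\section{A formula for the polar multiplicities}

Let $C$ be a conical cycle on $T^*X$, where $\dim X=n$. Let $\wt X$ be the blow-up of $X$ at $x$, with exceptional divisor $E$, and put
\[ Y=\wt X\times_X\PP(T^*X). \]
The part of $Y$ over $x$ is the complete divisor $Y_E=E\times\PP(T_x^*X)$. Let $e$ denote the class of $E$, or of $Y_E$, and let $\zeta=c_1(\OO(1))$, where $\OO(-1)$ is the tautological line of covectors. Let $\wt C$ be the closure in $Y$ of the restriction of $\PP(C)$ to $X-\{x\}$. It is a cycle of dimension $n-1$, and its support $|\wt C|$ meets $Y_E$ in dimension at most $n-2$.

\begin{lemma}\label{blowup}
The number $\gamma_C^0(x)$ is the coefficient of $T_x^*X$ in $C$. For $0<i<n$,
\[ \gamma^i_C(x)=-\int_{\wt C}(-e)^i\,\zeta^{\,n-1-i}, \]
where the integral is the degree of a zero-cycle class on $Y_E$.
\end{lemma}

\begin{proof}
For the first claim we may assume $n>0$. Then $\PP(V)$ is a section of $\pi$, so it meets $\PP(T_x^*X)$ transversally in one point. The general line $V_x$ lies in no other component of $C$, so these components contribute nothing near $x$.

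Now let $0<i<n$. After shrinking $X$, the bundle $T^*X/V$ is trivial, and the inverse image $Y_V\subseteq Y$ of $\PP(V)$ is cut out by $n-1-i$ sections of $\OO(1)$. Thus every component of $|\wt C|\cap Y_V$ has dimension at least $i$. Shrinking $X$ again, we may assume that every component meets $Y_E$. Since $V_x$ is general,
\[ \dim\bigl(|\wt C|\cap Y_V\cap Y_E\bigr)\le (n-2)-(n-1-i)=i-1. \]
So every component has dimension exactly $i$, and none lies in $Y_E$. The cycle $\wt C\cdot Y_V$ therefore represents $\zeta^{n-1-i}\cap\wt C$, and its direct image in $\wt X$ is the strict transform $\wt\Gamma$ of the polar cycle $\Gamma$. The multiplicity at $x$ of an $i$-cycle $\Gamma$ is $-\int_{\wt\Gamma}(-e)^i$ \cite[\S4.3]{Fulton}, and the projection formula gives the result.
\end{proof}

\begin{lemma}\label{embedding}
Let $X$ be a closed subvariety of a smooth variety $X'$ of larger dimension, and let $C'$ be the inverse image of $C$ under $T^*X'|_X\to T^*X$. Then $\gamma^i_{C'}(x)=\gamma^i_C(x)$ for $0\le i\le n$.
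\end{lemma}

\begin{proof}
Take $V'\subseteq T^*X'$ of rank $i+1$ with $V'_x$ general, and work near $x$. If $i<n$, then $V'|_X$ maps isomorphically onto a subbundle $V\subseteq T^*X$ with $V_x$ general. This identifies $\PP(C')\cdot\PP(V')$ with $\PP(C)\cdot\PP(V)$, so the polar cycles agree.

If $i=n$, then $V'|_X\to T^*X$ is surjective, so $V'$ meets the conormal bundle of $X$ transversally in a line bundle on $X$. Each copy of the zero section in $C$ thus contributes $[X]$ to the polar cycle of $C'$, and $[X]$ has multiplicity one at $x$. The other components of $C$ lie over subsets of dimension less than $n$ and contribute nothing.
\end{proof}

\section{The bound for Betti numbers}

We begin with degree zero.

\begin{lemma}\label{top}
If $F$ is a perverse sheaf on a smooth variety, then $\dim\HH^0(F)_x\le m_x(F)$.
\end{lemma}

\begin{proof}
Let $S$ be the skyscraper sheaf at $x$ with stalk $\HH^0(F)_x$. As $F$ has no cohomology in positive degrees, there is a map $F\to S$ inducing the identity on $\HH^0(-)_x$. Its perverse cokernel is a skyscraper quotient of $S$ to which $\HH^0(F)_x$ maps by zero, so the cokernel vanishes. The kernel is perverse, so $CC(F)-CC(S)$ is effective by (C1) and (C2).
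\end{proof}

In the next two lemmas, $K$ is a perverse sheaf on $\PP^N$, $C=CC(K)$, and $0<i<N$. We use the notation of the previous section with $X=\PP^N$, and let $h$ be the hyperplane class. A line of covectors at a point of $\PP^N$ is the same as a hyperplane through that point. So a point of $Y$ is a pair $(y,H)$, where $y$ is a point of the blow-up and $H$ is a hyperplane through its image.

\begin{definition}
Let $L\subset\PP^N$ be a linear subspace of codimension $i$, let $\wt L$ be its strict transform, and let $Y_L$ be the inverse image of $\wt L$ in $Y$. We call $L$ \emph{good} if
\begin{enumerate}
\item[(a)] every component of $|\wt C|\cap Y_L$ has dimension $N-1-i$, and none lies in $Y_E$;
\item[(b)] no point $(y,H)$ of $|\wt C|\cap Y_L$ satisfies $L\subseteq H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{bertini}
A general subspace of codimension $i$ is good. A general subspace of codimension $i$ through $x$ is also good, provided that
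\begin{equation}\label{star}
\text{every component of $\wt C$ contains a pair $(y,H)$ with $x\notin H$.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
In the two cases, $\wt L$ is the intersection of $i$ general members of $|h|$ or of $|h-e|$. These linear systems have no base points, so $Y_L$ meets both $|\wt C|$ and $|\wt C|\cap Y_E$ properly. This gives (a).

For (b), fix a point $y$ and a hyperplane $H$ in $\PP^d$. The subspaces $L$ of codimension $i$ with $y\in L\subseteq H$ form a subset of the Grassmannian that is empty or has codimension $i+(d-i)=d$. Hence, given a family of pairs $(y,H)$ of dimension less than $d$, a general $L$ satisfies $y\in L\subseteq H$ for none of them.

In the first case, apply this with $d=N$ to $|\wt C|$. In the second case, only pairs with $x\in H$ matter, and by \eqref{star} they form a subset of $|\wt C|$ of dimension at most $N-2$. Projection from $x$ is a morphism from the blow-up to $\PP^{N-1}$, and $\wt L$ is the inverse image of a general subspace of codimension $i$. Apply the same count, with $d=N-1$, to the projections of these pairs.
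\end{proof}

\begin{lemma}\label{plucker}
Let $L$ and $M$ be good subspaces of codimension $i$, with $x\in L$ and $x\notin M$. Let $F$ be a complex on $L$ that is isomorphic to $K[-i]$ on $L-\{x\}$. Then
\[ \chi(L,F)-\chi(M,K[-i])=m_x(F)-\gamma^i_C(x). \]
\end{lemma}

\begin{proof}
Write
\[ CC(F)=r\,[T^*_LL]+m_x(F)\,[T_x^*L]+A, \]
where $A$ involves neither $T^*_LL$ nor $T_x^*L$. By (a), (b) and (C2), we can compute $CC(F)$ over $L-\{x\}$ using (C3). By (a), no component of $C$ other than the zero section has a point over the generic point of $L$. So $r$ is the coefficient of the zero section in $C$.

By (b), restriction of covectors to $L$ defines a morphism $\tau\colon|\wt C|\cap Y_L\to\PP(T^*L)$ with $\tau^*\OO(1)=\OO(1)$. We have
\[ \PP(A)=\tau_*(\wt C\cdot Y_L), \]
because the two sides agree over $L-\{x\}$ by (C3), and neither has a component lying over $x$.

The cycle $A$ is the direct image of the total space of $\OO(-1)$ over $\PP(A)$. Its intersection number with the zero section is therefore the integral over $\PP(A)$ of
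\[ c\bigl(T^*L/\OO(-1)\bigr)=(1-h)^{N-i+1}/(1-\zeta); \]
see \cite[Examples 4.1.2 and 4.1.8]{Fulton}. The class of $Y_L$ is $(h-e)^i$, so (C4) and the projection formula give
\[ \chi(L,F)=rs+m_x(F)+\int_{\wt C}(h-e)^i\,\frac{(1-h)^{N-i+1}}{1-\zeta}, \]
where $s$ is the self-intersection number of the zero section of $T^*\PP^{N-i}$. The same computation on $M$, which does not contain $x$, gives
\[ \chi(M,K[-i])=rs+\int_{\wt C}h^i\,\frac{(1-h)^{N-i+1}}{1-\zeta}. \]
Since $he=0$, the difference of the two integrals is $\int_{\wt C}(-e)^i\zeta^{N-1-i}$. This is $-\gamma^i_C(x)$ by Lemma \ref{blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $i=0$, combine Lemmas \ref{blowup} and \ref{top}. Assume from now on that $0<i\le n$.

\smallskip
\emph{Reduction to projective space.} Shrink $X$ so that it is a closed subvariety of some $\mathbb A^m$. Extend $K$ by zero to $\PP^m$, and push it forward along the quadratic Veronese embedding $\PP^m\subset\PP^N$. The result is perverse by (P1) and has the same stalk at $x$. By (C1) and Lemma \ref{embedding}, it also has the same $i$th polar multiplicity at $x$. We call it $K$ again and put $C=CC(K)$. Note that $i\le m<N$.

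Condition \eqref{star} now holds. Indeed, a component of $C$ other than $T_x^*\PP^N$ has a point over some $y\in\PP^m-\{x\}$. By (C1) it then contains the whole conormal space of $\PP^m$ at $y$. Choose a linear form $\lambda$ on $\PP^m$ that vanishes at $y$ but not at $x$. The hyperplane $H\subset\PP^N$ corresponding to $\lambda^2$ is tangent to $\PP^m$ at $y$ and misses $x$, so $(y,H)$ is a pair as required.

\smallskip
\emph{The degeneration.} By Lemma \ref{bertini}, there is a good subspace $L$ of codimension $i$ through $x$. There is also a dense open subset $U$ of the Grassmannian whose members are good, miss $x$, and meet the support of each $\HH^j(K)$ properly. Join $L$ to a point of $U$ by a line in an affine chart of the Grassmannian. Removing finitely many points of this line gives a family $(L_t)_{t\in T}$ over a smooth curve, with $L_0=L$ and $L_t\in U$ for $t\ne0$. Let
\[ W=\{(y,t)\in\PP^N\times T: y\in L_t\}, \]
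with projections $p\colon W\to\PP^N$ and $q\colon W\to T$. The map $q$ is smooth and projective. Put
\[ G=p^*K[-i],\qquad \Psi=R\Psi_qG,\qquad \Phi=R\Phi_qG. \]

The complex $K\boxtimes\FF[1]$ is perverse on $\PP^N\times T$, and $W$ is locally cut out by $i$ equations. So $G[1]\in\pD^{\ge0}$ by (P1). Over $T-\{0\}$, the complex $G[1]$ also satisfies the support condition defining $\pD^{\le0}$, since there each $L_t$ meets the supports of the $\HH^j(K)$ properly. By (P2), $\Psi$ is perverse and $\Phi\in\pD^{\ge0}$.

By (b) and (P3), $\Phi$ is supported at $x$. Hence $\Psi$ is isomorphic to $K[-i]$ on $L-\{x\}$. Also $\HH^{-1}(\Phi)=0$, because on a point the perverse $t$-structure is the usual one. The triangle $K|_L[-i]\to\Psi\to\Phi\to$ thus gives an injection $\HH^{-i}(K)_x\to\HH^0(\Psi)_x$, and Lemma \ref{top} yields
\[ \dim\HH^{-i}(K)_x\le\dim\HH^0(\Psi)_x\le m_x(\Psi). \]

Finally, since $q$ is proper, $R\Gamma(L,\Psi)$ is the geometric generic stalk of the constructible complex $Rq_*G$. So $\chi(L,\Psi)=\chi(L_t,K[-i])$ for general $t$. Lemma \ref{plucker}, with $F=\Psi$ and $M=L_t$, now gives $m_x(\Psi)=\gamma^i_C(x)$.
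\end{proof}

\end{document}
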